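\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\title{Competition and effort in contests: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baranski and Goel identified conditions under which the effect of a prize transfer on effort under linear costs determines the sign of its effect under concave or convex costs, in contests with finitely many private types. We give a short, self-contained proof of their theorem. One incentive inequality yields the equilibrium as a single integral. The effect of a transfer is then an integral of a function with the same curvature as the cost, and replacing this function by a chord bounds the effect by two terms, one for each hypothesis of the theorem. The optimality of the winner-takes-all contest under linear and concave costs follows.
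\end{abstract}

\section{Introduction}

The organizer of a contest can make it more competitive by moving money from a lower prize to a higher one. Whether this raises effort depends on the contestants' costs and on what they know about each other. When they are identical, \citet*{fns} show that effort rises under concave costs and falls under convex costs. The main result of \citet[Theorem~3]{bg} extends this to agents whose types are private and drawn from a finite set. Suppose that the transfer goes to the top prize, or does not benefit the most efficient type. Then a gain in effort under linear costs carries over to concave costs, and a loss carries over to convex costs. One consequence is that winner-takes-all is optimal under linear and concave costs, contrary to a conjecture of \citet{sisak}.

In this paper, we prove that theorem in full from two observations. The first is that a single incentive inequality both sorts the types and determines their efforts, so that the equilibrium is given by one integral. The second is that three quantities in the theorem are integrals against the same signed weight $w$ on $[0,1]$:
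\[
\underbrace{\int_0^1 \Gamma(t)\,w(t)\,dt}_{\text{effect on effort}},\qquad
\underbrace{\int_0^1 (1-t)\,w(t)\,dt}_{\text{effect under linear costs}},\qquad
\underbrace{\int_0^1 w(t)\,dt}_{\text{effect on the highest cost incurred}}.
\]
Here $\Gamma$ is concave or convex together with the cost function, and $w$ is positive on one interval and negative elsewhere. Replacing $\Gamma$ by its chord over that interval therefore moves the first integral in a known direction. A chord is a combination of $1-t$ and $1$, so what remains is a combination of the other two integrals, whose signs the hypotheses control.

The original proof establishes the structure of the equilibrium supports in four steps, solves a recursion for their endpoints and for the utilities, and substitutes the solution into the derivative of expected effort. It then shows that the resulting piecewise-defined function is single-crossing, and applies a lemma on monotone weights. Our argument needs no recursion, no closed forms, and no analysis of which agents raise or lower their effort. The two proofs share one fact about the shape of a difference of binomial probabilities, which is asserted there and proved here in Lemma~\ref{lem:sign}. The chord also yields a quantitative bound that holds without the theorem's sign hypotheses.

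The tools we use have a long history. The incentive inequality is the one behind the payment identity of \citet{myerson}; see \citet*{chs} for the use of auction theory in contests. Indexing agents by their quantile and treating cost as the choice variable are both devices of \citet{bg}.\footnote{\citet{rw} also work with quantiles of cost, in contests between identical loss-averse agents.} For a continuum of types, \citet{ms} find the equilibrium and prove the optimality of winner-takes-all. In that setting \citet{goel} has our equilibrium formula, the linear-cost integral, and the argument for Lemma~\ref{lem:top}, and he passes from linear to general costs by single crossing. Subtracting an interpolant at the sign changes of a weight is a classical way to prove convexity inequalities; see \citet{kn}. Our contribution is to put the prize-transfer problem in a form where this one step proves the theorem.

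\section{Model}

\subsection*{Contest environment}

We work in the setting of Theorem~3 of \citet{bg}. Each of $N+1$ risk-neutral agents independently draws a private type $k\in\{1,\dots,K\}$ with probability $p_k>0$. Effort $x\ge0$ costs type $k$ the amount $\theta_kc(x)$, where $\theta_1>\dots>\theta_K>0$. The \emph{base cost} $c$ is continuous and unbounded, with $c(0)=0$ and $c'(x)>0$ for $x>0$. We write $g=c^{-1}$.

\subsection*{Contest}

A contest is a prize vector in
\[
\V=\{v\in\R^{N+1}: 0=v_0\le v_1\le\dots\le v_N,\ v_N>0\}.
\]
Efforts are chosen simultaneously, and ties are broken uniformly at random. An agent who ranks above exactly $j$ rivals receives $v_j$, and her payoff is her prize less her cost.

\subsection*{Equilibrium}

In a symmetric equilibrium, all agents use the same map from types to effort distributions, and every point in the support of a type's distribution is a best response for that type. Let $X$ denote the ex-ante effort of an agent and $u_K$ the utility of type $K$.

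\subsection*{Competition}

Fix $1\le m'<m\le N$. We consider a transfer from prize $m'$ to prize $m$, and its marginal effects
\[
D(v)=\frac{\partial\E[X]}{\partial v_m}-\frac{\partial\E[X]}{\partial v_{m'}},
\qquad
\Delta u=\frac{\partial u_K}{\partial v_m}-\frac{\partial u_K}{\partial v_{m'}}.
\]

\subsection*{Notation}

Let $P_k=p_1+\dots+p_k$, with $P_0=0$, and let $I_k=[P_{k-1},P_k]$. Call $a_k=1/\theta_k$ the \emph{ability} of type $k$, and let $a$ be the nondecreasing step function on $[0,1]$ that equals $a_k$ on the interior of $I_k$. Finally, put
\[
H_j(t)=\binom Nj t^j(1-t)^{N-j},\qquad \pi_v=\sum_{j=0}^N v_jH_j,\qquad h=H_m-H_{m'}.
\]
An agent who beats each rival independently with probability $t$ expects the prize $\pi_v(t)$. On $(0,1)$ we have
\[
\pi_v'(t)=N\sum_{j=0}^{N-1}(v_{j+1}-v_j)\binom{N-1}{j}t^j(1-t)^{N-1-j}>0.
\]

\section{Equilibrium}

In this section, we show that base cost grows with an agent's quantile at the rate of her ability times the marginal prize.

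\begin{lemma}\label{lem:eq}
Every contest $v\in\V$ has a unique symmetric equilibrium. In it, type $k$ draws $t$ uniformly from $I_k$ and exerts the effort $g(y_v(t))$, where
\begin{equation}\label{eq:y}
y_v(t)=\int_0^t a(s)\,\pi_v'(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let agents choose $y=c(x)$ instead of $x$. Multiplied by $a_k$, the payoff of type $k$ is $a_k$ times her expected prize, minus $y$.

Take a symmetric equilibrium, and let $F$ be the distribution function of an agent's choice $Y$, which is bounded because prizes are. There are no atoms: at an atom all agents would tie with positive probability, and an arbitrarily small increase in $y$ would raise the expected prize by an amount bounded away from zero. So the choice $y$ earns $\pi_v(F(y))$, and $T=F(Y)$ is uniform on $[0,1]$. Each $t\in[0,1]$ is the value of $F$ at a point of the support of $Y$. Being optimal for some type, that point is the cheapest solution of $F(y)=t$. Call it $y(t)$, and note that $y(0)=0$.

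Say that a type \emph{uses} $t$ if $y(t)$ lies in its support. If type $j$ uses $s$ and type $k$ uses $t>s$, then neither gains by switching to the other's choice, so
\begin{equation}\label{eq:ic}
a_j\,[\pi_v(t)-\pi_v(s)]\ \le\ y(t)-y(s)\ \le\ a_k\,[\pi_v(t)-\pi_v(s)].
\end{equation}
This forces $j\le k$. The sets used by the $K$ types are thus ordered. They are also compact and cover $[0,1]$, so they are consecutive intervals. Since $T$ is uniform, the $k$th interval is $I_k$, and $T$ is uniform on it given type $k$. Taking $j=k$ in \eqref{eq:ic} gives $y(t)-y(s)=\int_s^t a\pi_v'$ within each $I_k$. Hence $y=y_v$.

Conversely, suppose that the rivals play as stated. Choices above $y_v(1)$ are wasteful, and the choice $y_v(t)$ gives type $k$ the scaled payoff $\int_0^t(a_k-a)\pi_v'$. The integrand is positive to the left of $I_k$, zero inside it, and negative to its right, so every $t\in I_k$ is optimal.
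\end{proof}

Ex ante, $t$ is uniform on $[0,1]$, and $t=1$ is optimal for type $K$. Therefore
\begin{equation}\label{eq:values}
\E[X]=\int_0^1 g(y_v(t))\,dt,\qquad u_K=\pi_v(1)-\theta_K\,y_v(1).
\end{equation}

\section{Effect of competition on expected effort}

A transfer of size $\varepsilon$ adds $\varepsilon h$ to $\pi_v$. By \eqref{eq:y}, it adds $\varepsilon\int_0^t w$ to $y_v(t)$, where
\[
w=a\,h'.
\]
The weight $w$ has the sign of $h'$, whatever the distribution of types. We first record that sign.

\begin{lemma}\label{lem:sign}
There are $0<t_1<t_2\le1$, with $t_2=1$ if $m=N$, such that $h'>0$ on $(t_1,t_2)$ and $h'<0$ on $(0,t_1)\cup(t_2,1)$.
\end{lemma}

\begin{proof}
The ratio $\rho=H_m/H_{m'}$ is a positive multiple of $(t/(1-t))^{m-m'}$, so it increases strictly from $0$ to $\infty$. Since $t(1-t)H_j'=(j-Nt)H_j$,
\[
\frac{t(1-t)\,h'(t)}{H_{m'}(t)}=(m-m')-q(t),\qquad\text{where } q(t)=(Nt-m)(\rho(t)-1).
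\]
Both factors of $q$ are strictly increasing. While both are negative, $q$ falls strictly from $m$ to $0$. While their signs differ, $q\le0$. Both become positive only if $m<N$, and then $q$ rises strictly from $0$ to $\infty$. As $0<m-m'<m$, the claim follows.
\end{proof}

\subsection{Linear cost}

When $c(x)=x$, exchanging the order of integration in \eqref{eq:values} gives $\E[X]=\sum_{j=1}^N\alpha_jv_j$, with $\alpha_j=\int_0^1(1-t)\,aH_j'\,dt$. Write $\Delta\alpha=\alpha_m-\alpha_{m'}$. Then
\begin{equation}\label{eq:moments}
\Delta\alpha=\int_0^1(1-t)\,w(t)\,dt,\qquad \Delta u=h(1)-\theta_K\int_0^1 w(t)\,dt,
\end{equation}
where the second identity comes from \eqref{eq:values} and holds for every $c$. Appendix~\ref{app} checks that these are the quantities that \citet{bg} write in closed form.

The next lemma is needed only for the design problem.

\begin{lemma}\label{lem:top}
If $m=N$, then $\Delta\alpha\ge0$, with strict inequality when $K\ge2$.
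\end{lemma}

\begin{proof}
Each $H_j$ has integral $1/(N+1)$ and $h(0)=0$, so $\int_0^1(1-t)h'=\int_0^1h=0$. Thus $\Delta\alpha=\int_0^1(1-t)\,[a(t)-a(t_1)]\,h'(t)\,dt$. By Lemma~\ref{lem:sign} the integrand is nonnegative, and it is positive on an interval unless $a$ is constant.
\end{proof}

\subsection{General cost}

Now let $c$ be concave or convex. Differentiating \eqref{eq:values} and exchanging the order of integration gives
\begin{equation}\label{eq:D}
D(v)=\int_0^1 g'(y_v(s))\int_0^s w(t)\,dt\,ds=\int_0^1\Gamma(t)\,w(t)\,dt,
\qquad \Gamma(t)=\int_t^1 g'(y_v(s))\,ds.
\end{equation}
Both steps are valid.\footnote{The difference quotients of $g$ are monotone in $\varepsilon$, so monotone convergence justifies the differentiation. On the boundary of $\V$ the derivative is one-sided. If no transfer in either direction is feasible, we define $D(v)$ by the first integral, which is the expression that Baranski and Goel use for every $v$. Tonelli's theorem applies separately to the positive and negative parts of $w$. The positive part contributes a finite amount, since it vanishes outside $[t_1,t_2]$. The value $D(v)=-\infty$ requires $g'$ to be unbounded near zero, so it arises only in the convex case, where it satisfies every inequality claimed.} The function $\Gamma$ is strictly decreasing, with $\Gamma(1)=0$. Since $\Gamma'=-g'\circ y_v$ and $y_v$ is increasing, $\Gamma$ is concave when $c$ is concave and convex when $c$ is convex. This is all we need for the main result.

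\begin{theorem}[{\citealp[Theorem~3]{bg}}]\label{thm:main}
Suppose that $m=N$ or $\Delta u\le0$. Then, for every contest $v\in\V$:
\begin{enumerate}
\item If $\Delta\alpha\ge0$ and $c$ is concave, then $D(v)\ge0$.
\item If $\Delta\alpha\le0$ and $c$ is convex, then $D(v)\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L(t)=\beta(1-t)+\gamma$ be the line that meets $\Gamma$ at $t_1$ and $t_2$. Then $\beta>0$, because $\Gamma$ is strictly decreasing. If $m=N$, then $t_2=1$ and $\gamma=\Gamma(1)=0$. If $m<N$, then $h(1)=0$. In both cases, \eqref{eq:moments} gives $\int_0^1Lw=\beta\,\Delta\alpha-\gamma\,\Delta u/\theta_K$.

Suppose that $c$ is concave. Then $\Gamma\ge L$ on $[t_1,t_2]$ and $\Gamma\le L$ elsewhere. In particular, $\gamma=L(1)\ge\Gamma(1)=0$. By Lemma~\ref{lem:sign}, $(\Gamma-L)\,w\ge0$ throughout $(0,1)$, and so
\begin{equation}\label{eq:bound}
D(v)\ \ge\ \beta\,\Delta\alpha-\frac{\gamma}{\theta_K}\,\Delta u .
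\end{equation}
The hypotheses make both $\beta\,\Delta\alpha$ and $-\gamma\,\Delta u$ nonnegative.

If $c$ is convex, the comparisons between $\Gamma$ and $L$ are reversed. Then $\gamma\le0$, inequality \eqref{eq:bound} is reversed, and the hypotheses make both terms nonpositive.
\end{proof}

The two hypotheses thus correspond to the two coefficients of the chord. Transfers to the top prize need no condition on utility because their chord passes through $(1,0)$. Under complete information, $\Delta\alpha=\Delta u=0$, and we recover the comparison of \citet*{fns}.

The conclusions also hold for transfers of any feasible size $\varepsilon>0$. Comparing $g$ with its tangent in \eqref{eq:values} shows that expected effort changes by at least $\varepsilon D(v)$ when $c$ is concave, and by at most $\varepsilon D(v)$ when $c$ is convex. This solves the budget allocation problem for concave costs, including linear ones.

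\begin{corollary}\label{cor:wta}
Let $c$ be concave and $V>0$. The contest $(0,\dots,0,V)$ maximizes $\E[X]$ over all $v\in\V$ with $\sum_jv_j\le V$. It is the only maximizer if $K\ge2$ or if $c$ is strictly concave.
\end{corollary}

\begin{proof}
Scaling up $v$ scales up $y_v$, so any unspent budget can be used to raise effort strictly. Next, move all of $v_1$ to the top prize, then all of $v_2$, and so on up to $v_{N-1}$. Each step stays in $\V$, and by \eqref{eq:bound} and Lemma~\ref{lem:top} it starts from a contest with $D\ge\beta\,\Delta\alpha\ge0$. The second inequality is strict if $K\ge2$. The first is strict if $c$ is strictly concave, for then $(\Gamma-L)w>0$ almost everywhere.
\end{proof}

Some qualification on uniqueness is necessary. With one type and linear costs, all contests that spend the budget induce the same expected effort \citep{bk}.

\section{Conclusion}

The theorem of Baranski and Goel reduces to one incentive inequality and the position of a concave or convex function relative to its chord. Bound \eqref{eq:bound} remains valid when its two terms have opposite signs, and it then gives a sufficient condition that weighs one against the other. Once \eqref{eq:y} is known, the proof of Theorem~\ref{thm:main} uses only that $a$ is positive and bounded. It therefore applies equally to the continuum model of \citet{ms}, with $a$ the quantile function of ability. We have not treated cost functions that are ordered without being proportional. Baranski and Goel characterize the equilibrium in that case too, but their main theorem does not cover it.

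\begin{thebibliography}{99}

\bibitem[Baranski and Goel(2024)]{bg}
Baranski, A. and S. Goel (2024): ``The effect of competition in contests: A unifying approach,'' arXiv:2410.04970.

\bibitem[Barut and Kovenock(1998)]{bk}
Barut, Y. and D. Kovenock (1998): ``The symmetric multiple prize all-pay auction with complete information,'' \emph{European Journal of Political Economy}, 14, 627--644.

\bibitem[Chawla et~al.(2019)Chawla, Hartline, and Sivan]{chs}
Chawla, S., J. D. Hartline, and B. Sivan (2019): ``Optimal crowdsourcing contests,'' \emph{Games and Economic Behavior}, 113, 80--96.

\bibitem[Fang et~al.(2020)Fang, Noe, and Strack]{fns}
Fang, D., T. Noe, and P. Strack (2020): ``Turning up the heat: The discouraging effect of competition in contests,'' \emph{Journal of Political Economy}, 128, 1940--1986.

\bibitem[Goel(2022)]{goel}
Goel, S. (2022): ``Optimal grading contests,'' arXiv:2205.05207.

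\bibitem[Karlin and Novikoff(1963)]{kn}
Karlin, S. and A. Novikoff (1963): ``Generalized convex inequalities,'' \emph{Pacific Journal of Mathematics}, 13, 1251--1279.

\bibitem[Moldovanu and Sela(2001)]{ms}
Moldovanu, B. and A. Sela (2001): ``The optimal allocation of prizes in contests,'' \emph{American Economic Review}, 91, 542--558.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Ryvkin and Wu(2026)]{rw}
Ryvkin, D. and Q. Wu (2026): ``Robust prizes in all-pay contests with loss aversion,'' arXiv:2611.07419.

\bibitem[Sisak(2009)]{sisak}
Sisak, D. (2009): ``Multiple-prize contests: The optimal allocation of prizes,'' \emph{Journal of Economic Surveys}, 23, 82--114.

\end{thebibliography}

\appendix
\section{The hypotheses in closed form}\label{app}

This appendix is not used in the proofs. It confirms that the hypotheses of Theorem~\ref{thm:main} are exactly those of \citet{bg}. For any polynomial $\phi$ with $\phi(0)=0$, summation by parts gives
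\[
\int_0^1a\,\phi'=\frac{\phi(1)}{\theta_K}-\sum_{k=1}^{K-1}\phi(P_k)\left(\frac1{\theta_{k+1}}-\frac1{\theta_k}\right).
\]
With $\phi=h$, equation \eqref{eq:moments} becomes
\[
\Delta u=\theta_K\sum_{k=1}^{K-1}\bigl[H_m(P_k)-H_{m'}(P_k)\bigr]\left(\frac1{\theta_{k+1}}-\frac1{\theta_k}\right),
\]
so $\Delta u\le0$ is their condition on utility.

For $1\le j\le N$, take $\phi(t)=(1-t)H_j(t)+\int_0^tH_j$, whose derivative is $(1-t)H_j'$. Let $H^{N+1}_j(t)$ and $H^{N+1}_{\ge j}(t)$ be the probabilities of exactly $j$ and at least $j$ successes in $N+1$ independent trials with success probability $t$. The standard identities
\[
(N+1)(1-t)H_j(t)=(N+1-j)H_j^{N+1}(t),\qquad (N+1)\int_0^tH_j=H^{N+1}_{\ge j+1}(t)
\]
then give their coefficient
\[
\alpha_j=\frac1{N+1}\left[\frac1{\theta_K}-\sum_{k=1}^{K-1}\Bigl[H^{N+1}_{\ge j}(P_k)+(N-j)H^{N+1}_j(P_k)\Bigr]\left(\frac1{\theta_{k+1}}-\frac1{\theta_k}\right)\right].
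\]

\end{document}
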